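\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\tb}{{\tt tb}}
\newcommand{\rot}{{\tt rot}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\begin{document}

\title[Rational unknots and the Euclidean algorithm]{Legendrian rational
unknots and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Geiges--Onaran classification of
Legendrian rational unknots with tight complement in $L(p,1)$.
Stabilisation and Legendrian surgery act on these knots like the two steps
of the Euclidean algorithm, which reduces each of them to the
standard unknot in~$S^3$. The argument applies to all lens spaces.
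\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the coarse classification of Legendrian
\emph{rational unknots}, that is, Legendrian knots whose exterior is a solid
torus. We only consider knots with tight complement. Such a knot is
\emph{exceptional} if the ambient contact structure is overtwisted.
Knots are oriented, contact structures are positive and co-oriented, and two
knots are \emph{coarsely equivalent} if some contactomorphism of the ambient
manifolds maps one to the other, respecting these data.

For $S^3$ the classification goes back to Eliashberg and
Fraser~\cite{elfr09}; a second proof in the exceptional case, by Etnyre and
Vogel, appears in~\cite{etny13}. Baker and Etnyre~\cite{baet12} treated tight
lens spaces. Geiges and Onaran~\cite{geon15} gave the full list for $L(p,1)$.
They bound the number of knots by the Giroux--Honda classification of tight
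solid tori~\cite{giro00,hond00}, and they attain the bound with families of
surgery diagrams. Chatterjee, Etnyre, Min and Mukherjee~\cite{cemm23} extended
the result to all lens spaces, using the finer form of the Giroux--Honda
classification in terms of decorated paths in the Farey graph.

We reprove the theorem of Geiges and Onaran without assuming
that classification. Write the rational Thurston--Bennequin invariant
as $-a/b$. Stabilising the knot, and passing to the dual knot of a Legendrian
surgery, have the effect
\[ (a,b)\longmapsto (a+b,b)\quad\text{and}\quad (a,b)\longmapsto (a,a+b),\]
respectively. The second operation can always be undone, and the first can
be undone whenever the Euclidean algorithm asks for it. So every knot reduces
to the standard unknot, where $(a,b)=(1,1)$. Existence, uniqueness, the
rotation numbers and the tightness or overtwistedness of the ambient
manifold can all be read off from this reduction.

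Apart from standard properties of Legendrian knots we quote three basic
facts, stated below as (A), (B) and~(C): Legendrian surgery on a fillable
manifold gives a fillable, hence tight, manifold;
a bypass destabilises a knot; and a tight solid torus with
two longitudinal dividing curves is unique. We need no basic slices,
Farey graph, shuffling lemma, Kirby calculus or rational Bennequin inequality.

The ingredients have a history. Finding bypasses on a meridional disc,
and proving tightness by Legendrian surgery, are ideas from Honda's
proof~\cite{hond00} of the classification of tight solid tori, and
Proposition~\ref{prop:euclid} below is essentially that classification for
two dividing curves, in the language of knots. Classifying knots by
destabilising them is the strategy of Etnyre and Honda~\cite{etho01}, also used
in~\cite{baet12}. The alternation of stabilisations and surgeries is familiar
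from the treatment of rational contact surgery by Ding and
Geiges~\cite{dige04}. What we contribute is the arrangement of these ideas
into one short induction on knots, in which the ambient manifold is
allowed to change.

Section~\ref{section:invariants} sets up the invariants, and
Section~\ref{section:operations} discusses the two operations. The induction
is carried out in Section~\ref{section:euclid} and specialised to $L(p,1)$ in
Section~\ref{section:Lp1}. Section~\ref{section:compute}, which is not needed
for the theorem, recovers the results of \cite{geon15} on exceptional knots in
$L(5,2)$ and on the $d_3$-invariant.

\section{Rational unknots and their invariants}
\label{section:invariants}
\subsection{Standard neighbourhoods}
Near a Legendrian knot $L\subset(M,\xi)$ there are coordinates
$(x,y,z)\in\R/2\pi\Z\times\R^2$ in which $L=\{y=z=0\}$, oriented by~$x$, and
\[ \xi=\ker\alpha,\qquad \alpha=dz-y\,dx.\]
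Near $L$, they are unique up to a contact isotopy preserving~$L$.
(Conjugation by the contact dilations $(y,z)\mapsto(sy,sz)$, $s\to 0$, deforms
a change of coordinates into one that is linear in $(y,z)$, and the linear
ones form a connected group.)

Let $N=\{y^2+z^2\leq\varepsilon^2\}$. On $\partial N$ we write $\mu$ for the
class of the counterclockwise circle in the $(y,z)$-plane, and $\gamma$ for the
class of the $x$-circle, which gives the contact framing. The contact vector
field $y\partial_y+z\partial_z$ shows that $\partial N$ is convex, with two
dividing curves $\{z=0\}$ in the class~$\gamma$. The vector field
\[ v=\partial_x-z\,\partial_y+y\,\partial_z \]
is a nowhere zero section of $\xi|_N$ extending the tangent vector of~$L$.

\subsection{Definition of the invariants}
Now let $M$ be closed and $L$ a rational unknot; we allow $M$ to be $S^3$ or
$S^1\times S^2$. Let $D$ be an oriented meridional disc of the exterior
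of~$N$. Then
\[ \partial D=a\mu+b\gamma \]
with coprime integers $a,b$. Let $\rho$ be the winding number of $v$ along
$\partial D$, relative to a trivialisation of~$\xi|_D$. Reversing $D$ changes
the sign of the triple $(a,b,\rho)$. If $b\neq0$, then $L$ has order $|b|$ in
homology, and its rational invariants, as defined in~\cite{baet12}, are
\begin{equation}
\label{eqn:invariants}
\tb_{\Q}(L)=-a/b,\qquad \rot_{\Q}(L)=\rho/b.
\end{equation}

If $a=0$, the Legendrian curve $\{y=0,\,z=\varepsilon\}$ bounds an overtwisted
disc in $M\setminus L$. So for knots with tight complement we can orient $D$
by requiring $a>0$. For coprime integers $a>0$ and $b$, let $\calL(a,b)$ be the
set of coarse equivalence classes of Legendrian rational unknots with tight
complement and $\partial D=a\mu+b\gamma$. Let $R(a,b)\subset\Z$ be the set of
values of $\rho$ on~$\calL(a,b)$.

\section{Two operations}
\label{section:operations}
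\subsection{Surgery}
Legendrian surgery along $L$ replaces $N$ by a standard neighbourhood of a new
Legendrian knot $TL$, with meridian $\mu-\gamma$. We use the following results
of Eliashberg, Weinstein and Gromov, see \cite[Chapter~6]{geig08}.

\begin{itemize}
\item[(A)] Legendrian surgery preserves strong symplectic fillability, and
fillable contact manifolds are tight.
\end{itemize}

\begin{lem}
\label{lem:T}
The operation $T$ is a bijection $\calL(a,b)\rightarrow\calL(a,a+b)$ that
preserves~$\rho$.
\end{lem}

\begin{proof}
Away from $L$, put $(y,z)=\rme^t(\cos\varphi,\sin\varphi)$. Then
\[ \rme^{-t}\alpha=\sin\varphi\,dt+\cos\varphi\,(d\varphi-dx),\qquad
v=\partial_x+\partial_{\varphi}.\]
This $1$-form is invariant under the diffeomorphism
\[ \tau(x,\varphi,t)=
(x-\varphi+\sin\varphi\cos\varphi,\;\varphi,\;t+\cos^2\varphi),\]
which sends $\mu$ to $\mu-\gamma$ and fixes~$\gamma$. Thus the surgery consists
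in removing $L$ and gluing a small model neighbourhood to $M\setminus L$
by~$\tau$. The knot complement does not change, and gluing by $\tau^{-1}$ is
the inverse operation. By the uniqueness of the coordinates, both operations
are defined on coarse equivalence classes.

We have $\partial D=a(\mu-\gamma)+(a+b)\gamma$. Moreover, $d\varphi$ takes the
value $1$ on both $v$ and $\tau_*v$. So these sections of $\xi$ are
linearly homotopic through nowhere zero sections, and $\rho$ is unchanged.
\end{proof}

\subsection{Stabilisation}
The stabilisations $S_{\pm}$ are well defined up to Legendrian isotopy, they
can be performed in any neighbourhood of the knot, and they
commute~\cite[Section~2.1]{etho01}. They lower $\tb_{\Q}$ by $1$ and change
$\rot_{\Q}$ by~$\pm1$, see \cite[Section~1.3]{baet12}. For $b\neq 0$ their
effect is therefore
\begin{equation}
\label{eqn:S}
(a,b,\rho)\longmapsto(a+b,\,b,\,\rho\pm b).
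\end{equation}

A \emph{bypass} is an embedded convex half-disc with Legendrian boundary and
the following singular points: on its base there are three elliptic points of
alternating signs, the outer two at the corners; all others lie on
the remaining side and have the sign of the corners. We quote two facts from
\cite[Section~3]{hond00} and \cite[Section~3.3]{etho01}.

\begin{itemize}
\item[(B1)] Let $D$ be a properly embedded disc with Legendrian boundary in a
tight contact manifold. Suppose $D$ has a standard collar, i.e.\ one with
coordinates $(x,r)$ in which a contact form restricts to $\sin(cx)\,dr$, and
that there are at least four singular points on~$\partial D$. After an isotopy
fixing $\partial D$ and these singular points, $D$ contains a bypass
that meets $\partial D$ in its base, and the base runs from one singular point
to the next but one.
\item[(B2)] A Legendrian knot that meets a bypass precisely in its base is a
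stabilisation.
\end{itemize}
For (B1) one makes $D$ convex. Its dividing set then has at least two arcs and,
by tightness, no closed curves, and one applies Legendrian realisation next to
an outermost arc. Statement (B2) is local and does not involve tightness.

\begin{lem}
\label{lem:S}
If $a>b>0$, every knot in $\calL(a,b)$ is a stabilisation of a knot in
$\calL(a-b,b)$.
\end{lem}

\begin{proof}
Let $L$ be such a knot, and set $c=a/b>1$. The boundary of the elliptic tube
$E=\{(y/c)^2+z^2\leq\varepsilon^2\}$ about $L$ contains the Legendrian curve
\[ K(x)=(x,\,c\varepsilon\cos cx,\,\varepsilon\sin cx),\qquad
x\in\R/2\pi b\Z.\]
Its class is $a\mu+b\gamma$, so it bounds a meridional disc $D$ in the exterior
of~$E$. We choose $D$ to be given near $K$ by
$(x,\,cr\cos cx,\,r\sin cx)$, $r\geq\varepsilon$. On this collar $\alpha$
restricts to $\sin(cx)\,dr$, so $K$ carries $2a\geq4$ singular points, spaced
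$\pi/c$ apart. By (B1) there is a bypass $B$ with base $B\cap E=K(I)$, where
$I$ is an interval of length $2\pi/c<2\pi$.

We now move $L$ onto this base. Choose a smooth function $h$ on $\R$ with
\[ h(x)=x\ \text{ on $I$},\qquad |h'|\leq 1,\qquad h(x+2\pi)=h(x)+2\pi/c.\]
This is possible because we only need a $2\pi$-periodic function $h'$ with
values in $[-1,1]$ that equals $1$ on $I$ and has integral $0$ over the rest
of a period. The function $f=\varepsilon\sin(ch)$ is $2\pi$-periodic, and
$(f'/c)^2+f^2\leq\varepsilon^2$. Hence the Legendrian knot
$L_f=\{(x,f'(x),f(x))\}$ lies in~$E$, and it contains $K(I)$. It is Legendrian
isotopic to $L$ via the knots $L_{sf}$, $s\in[0,1]$. By (B2), we conclude that
$L=S_{\pm}L'$ for some~$L'$.

If there were an overtwisted disc in the complement of $L'$, we could stabilise
$L'$ away from that disc, and the complement of $L$ would be overtwisted.
So $L'\in\calL(a-b,b)$ by~(\ref{eqn:S}).
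\end{proof}

\section{The Euclidean algorithm}
\label{section:euclid}
The induction starts from the following fact~\cite[Proposition~4.3]{hond00}.
It is obtained from Eliashberg's uniqueness theorem for the tight
ball~\cite{elia92} by cutting along a meridional disc.

\begin{itemize}
\item[(C)] Two tight contact structures on a solid torus that agree near the
boundary are isotopic rel boundary, provided the boundary is convex with two
dividing curves, each meeting the meridian once.
\end{itemize}

\begin{lem}
\label{lem:start}
The only element of $\calL(1,1)$ is the standard unknot $U\subset(S^3,\xist)$
with $\tb=-1$. It has $\rho=0$.
\end{lem}

\begin{proof}
The knot $U$ lies in $\calL(1,1)$, and $\rot(U)=0$. Given another such knot
$L\subset M$, identify standard neighbourhoods of $L$ and~$U$. This matches the
classes $\partial D=\mu+\gamma$, so it extends to a diffeomorphism
$M\rightarrow S^3$. Since $\gamma$ meets $\partial D$ once, (C) applies to the
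two contact structures on the exterior of~$U$.
\end{proof}

\begin{prop}
\label{prop:euclid}
Let $a>0$ and $b$ be coprime integers.

{\rm (a)} The function $\rho$ is injective on $\calL(a,b)$, and $|\rho|<a$.

{\rm (b)} The ambient contact structure of a knot in $\calL(a,b)$ is tight if
$b>0$, and overtwisted if $b<0$.

{\rm (c)} The set $R(a,b)$ depends only on $a$ and the residue of $b$
modulo~$a$. We have $R(1,b)=\{0\}$, and
\[ R(a+b,b)=R(a,b)+\{-b,b\}\quad\text{for $b>0$}.\]
\end{prop}

\begin{proof}
(a) We use induction on~$a$. By Lemma~\ref{lem:T} we may assume $0<b\leq a$.
The case $a=1$ is then Lemma~\ref{lem:start}. For $a>1$ we have $b<a$, and we
write $a=a'+kb$ with $0<a'\leq b$. By Lemma~\ref{lem:S}, and since
stabilisations commute, any $L\in\calL(a,b)$ has the form
$S_+^jS_-^{k-j}L'$ with $L'\in\calL(a',b)$. Thus
\[ \rho(L)=\rho(L')+(2j-k)b,\qquad |\rho(L')|<a'\leq b.\]
This gives $|\rho(L)|<a$. It also shows that $\rho(L)$ determines both $j$ and
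$\rho(L')$. By induction it determines $L'$, and hence~$L$.

(b) For $b>0$ we show by induction on $a+b$ that the ambient manifold is
fillable. If $a=b=1$, it is $(S^3,\xist)$. If $a>b$, it contains a knot from
$\calL(a-b,b)$ by Lemma~\ref{lem:S}. If $a<b$, it is the result of Legendrian
surgery along a knot from $\calL(a,b-a)$ by Lemma~\ref{lem:T}, and (A) applies.

Now let $b<0$, and suppose the ambient manifold were tight. Choose $k$ with
$k|b|>a$, and stabilise $k$ times, always with the sign that increases
$|\rot_{\Q}|$. By~(\ref{eqn:S}), after reversing $D$, we get a knot in
$\calL(k|b|-a,|b|)$ with $|\rho|\geq k|b|$. This contradicts~(a).

(c) The first two claims follow from Lemmas \ref{lem:T} and~\ref{lem:start}.
In the last one, the inclusion `$\subset$' follows from Lemma~\ref{lem:S}. For
`$\supset$', note that a knot in $\calL(a,b)$ lies in a tight manifold by~(b),
so both its stabilisations have tight complement.
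\end{proof}

\section{The lens spaces $L(p,1)$}
\label{section:Lp1}
We orient $L(p,1)$ as the $(-p)$-surgery on the unknot. The following is the
main theorem of Geiges and Onaran \cite[Theorem~7]{geon15}; its first part is
essentially due to Baker and Etnyre~\cite{baet12}.

\begin{thm}[Geiges--Onaran]
\label{thm:Lp1}
A Legendrian rational unknot with tight complement in $L(p,1)$ is determined up
to coarse equivalence by $\tb_{\Q}$ and $\rot_{\Q}$. The values that occur are
precisely the following.

{\rm (a)} In the tight contact structures, for $p\geq 2$, we have
$\tb_{\Q}=n+1/p$ with $n$ any negative integer. For each $n$ there are
$|n|(p-1)$ knots, with $\rot_{\Q}=r_0+r_1/p$, where
\[ r_0\in\{n+1,n+3,\ldots,-n-1\},\qquad r_1\in\{-p+2,-p+4,\ldots,p-2\}.\]

{\rm (b)} The exceptional knots, for $p\geq 1$, have $\tb_{\Q}=n+1/p$ with $n$
any non-negative integer. There is one knot for $n=0$, with $\rot_{\Q}=0$.
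There are $p+1$ knots for $n=1$, with
\[ \rot_{\Q}=-1+2k/p,\qquad k=0,\ldots,p.\]
There are $2p$ knots for each $n\geq2$, with
\[ \rot_{\Q}=\pm(n-2+2k/p),\qquad k=1,\ldots,p.\]
\end{thm}

\begin{proof}
A rational unknot is the spine of a Heegaard torus, and the genus one Heegaard
splitting of a lens space is unique~\cite{bona83}. So the rational unknots in
$L(p,1)$ are those with $\pm\partial D=p\lambda-\mu$ for some
longitude~$\lambda$. Writing $\gamma=\lambda+n\mu$, we find
\[ \pm(a,b)=(-np-1,\,p),\qquad \tb_{\Q}=n+1/p,\qquad n\in\Z.\]
By (\ref{eqn:invariants}) and Proposition~\ref{prop:euclid}(a), the classical
invariants determine the knot. By Proposition~\ref{prop:euclid}(b), the ambient
structure is tight for $n<0$ and overtwisted for $n\geq0$. (For $p=1$, $n=-1$
we have $a=0$, and there is no knot.)

It remains to compute $R(a,b)$. Put $P_k=\{-k+1,-k+3,\ldots,k-1\}$.
Proposition~\ref{prop:euclid}(c) gives
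\[ R(a+kb,b)=R(a,b)+bP_{k+1}\quad\text{for $b>0$, $k\geq 0$},\]
and in particular $R(k,1)=P_k$ for $k\geq 1$.

(a) For $n<0$ and $p\geq2$ we get
\[ R(|n|p-1,\,p)=R(p-1,\,p)+pP_{|n|}=P_{p-1}+pP_{|n|}.\]
These $|n|(p-1)$ sums are distinct, since the elements of $P_{p-1}$ have
absolute value less than~$p$. Division by $p$ gives the stated rotation numbers.

(b) For $n=0$ we have $R(1,-p)=\{0\}$. For $n\geq1$ set $m=(n-1)p+1$, so that
$a=p+m$ and $b=-p\equiv m$ modulo~$a$. Since $m\equiv 1$ modulo~$p$,
\[ R(p+m,-p)=R(p+m,\,m)=R(p,m)+\{-m,m\}=P_p+\{-m,m\}.\]
For $n=1$ this set is $P_{p+1}$. For $n\geq2$ it consists of the $2p$ distinct
numbers $\pm\bigl((n-2)p+2k\bigr)$, $k=1,\ldots,p$. Division by $b=-p$
completes the proof.
\end{proof}

For $p=1$ the tight case is covered by $R(k,1)=P_k$: the unknots with
$\tb=-k$ have $\rot\in P_k$, in accordance with~\cite{elfr09}.

The proof also constructs the knots. Let $U_{k,r}\subset(S^3,\xist)$ be the
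unknot with $\tb=-k$ and $\rot=r$. The knots in~(a) are the knots $TU_{p-1,r}$
and their stabilisations. Those in~(b) are $T^{-p-1}U$ for $n=0$, and
$T^{-1}S_{\pm}T^{n-1}U_{p,r}$ for $n\geq1$.

\section{Some computations}
\label{section:compute}
\subsection{The lens space $L(5,2)$}
Here the exceptional knots have $\tb_{\Q}=n+q/5$ with $q\in\{2,3\}$ and
$n\geq0$. For $n=0$, the values of $\rho$ are $R(2,1)=\{\pm1\}$ and
$R(3,1)=\{0,\pm2\}$, respectively. For $n\geq1$ and $m=5(n-1)+q$ they are
\[ R(5+m,-5)=R(5,q)+\{-m,m\},\]
where $R(5,2)=\{0,\pm4\}$ and $R(5,3)=\{\pm2,\pm4\}$. This agrees with the
tables in~\cite{geon15}.

\subsection{The $d_3$-invariant}
Recall from \cite{gomp98} that $4d_3=c_1^2-3\sigma-2\chi$, evaluated on any
almost complex filling, so that $4d_3(\xist)=-2$. Suppose $b(a+b)\neq0$. In the
handle cobordism belonging to $T$, the disc $D$ and $b$ copies of the core of
the handle form a class of square $b^2(\tb_{\Q}-1)=-b(a+b)$. On this class $c_1$
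takes the value $\pm\rho$, as in \cite[Proposition~2.3]{gomp98}. So $T$ changes
$4d_3$ by
\[ \delta-\frac{\rho^2}{b(a+b)},\quad\text{where}\quad
\delta=\begin{cases}
1 & \text{if $b(a+b)>0$,}\\
-5 & \text{if $b(a+b)<0$.}
\end{cases}\]

For the exceptional knot $T^{-1}S_{\pm}T^{n-1}U_{p,r}$ in $L(p,1)$, with
$m=(n-1)p+1$ as before, the first $n-1$ contributions telescope, and we obtain
\[ 4d_3=-2+(n-1)-\frac{(n-1)r^2}{m}+5-\frac{(r\pm m)^2}{pm}
=3-\frac{(r\pm1)^2}{p}.\]

For $T^{-p-1}U$ we have $\rho=0$ throughout. The $p-1$ steps from $b=-p$ to
$b=-1$ contribute $1$ each. The two steps from $b=-1$ to $b=1$ are Legendrian
surgeries along an unknot with $(\tb,\rot)=(1,0)$ and its push-off, since $TL$
is Legendrian isotopic to the push-off $\{y=0,\,z=\varepsilon\}$ of~$L$. They
have $c_1=0$, $\sigma=0$ and $\chi=2$, so together they contribute~$-4$. Hence
$4d_3+(p-1)-4=-2$, that is, $d_3=(3-p)/4$. These are the values found
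in~\cite{geon15}.

\begin{thebibliography}{99}

\bibitem{baet12}
\textsc{K. L. Baker and J. B. Etnyre},
Rational linking and contact geometry,
in: \textit{Perspectives in Analysis, Geometry, and Topology},
Progr. Math. \textbf{296}, Birkh\"auser (2012), 19--37.

\bibitem{bona83}
\textsc{F. Bonahon},
Diff\'eotopies des espaces lenticulaires,
\textit{Topology} \textbf{22} (1983), 305--314.

\bibitem{cemm23}
\textsc{R. Chatterjee, J. B. Etnyre, H. Min and A. Mukherjee},
Existence and construction of non-loose knots,
arXiv:2310.04908.

\bibitem{dige04}
\textsc{F. Ding and H. Geiges},
A Legendrian surgery presentation of contact $3$-manifolds,
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{136} (2004), 583--598.

\bibitem{elia92}
\textsc{Ya. Eliashberg},
Contact $3$-manifolds twenty years since J.~Martinet's work,
\textit{Ann. Inst. Fourier (Grenoble)} \textbf{42} (1992), 165--192.

\bibitem{elfr09}
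\textsc{Ya. Eliashberg and M. Fraser},
Topologically trivial Legendrian knots,
\textit{J. Symplectic Geom.} \textbf{7} (2009), 77--127.

\bibitem{etny13}
\textsc{J. B. Etnyre},
On knots in overtwisted contact structures,
\textit{Quantum Topol.} \textbf{4} (2013), 229--264.

\bibitem{etho01}
\textsc{J. B. Etnyre and K. Honda},
Knots and contact geometry I: Torus knots and the figure eight knot,
\textit{J. Symplectic Geom.} \textbf{1} (2001), 63--120;
section numbers refer to arXiv:math/0006112.

\bibitem{geig08}
\textsc{H. Geiges},
\textit{An Introduction to Contact Topology},
Cambridge Stud. Adv. Math. \textbf{109}, Cambridge University Press (2008).

\bibitem{geon15}
\textsc{H. Geiges and S. Onaran},
Legendrian rational unknots in lens spaces,
\textit{J. Symplectic Geom.} \textbf{13} (2015), 17--50;
numbering as in arXiv:1302.3792.

\bibitem{giro00}
\textsc{E. Giroux},
Structures de contact en dimension trois et bifurcations des feuilletages de
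surfaces,
\textit{Invent. Math.} \textbf{141} (2000), 615--689.

\bibitem{gomp98}
\textsc{R. E. Gompf},
Handlebody construction of Stein surfaces,
\textit{Ann. of Math. (2)} \textbf{148} (1998), 619--693.

\bibitem{hond00}
\textsc{K. Honda},
On the classification of tight contact structures I,
\textit{Geom. Topol.} \textbf{4} (2000), 309--368.

\end{thebibliography}

\end{document}
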